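# A short proof of stability and endoscopic transfer for epipelagic $L$-packets

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Kaletha [Ka15] constructed $L$-packets for the epipelagic parameters of a tame $p$-adic group. His main theorem is that they are stable and satisfy the endoscopic character identities (Theorems 5.2.1 and 5.4.1; we use the numbering of the 2012 arXiv version). We give a simpler proof under the same hypotheses. We also prove that each packet has a unique generic member, since the statement depends on this. His separate results on formal degrees, central characters and $\mathrm{GL}_n$ are not treated here.

**Previous proofs.** The theorem was extended to toral parameters in [Ka19], and to all regular supercuspidal parameters by Fintzen, Kaletha and Spice [FKS]. Oi [Oi] treats twisted toral cases. These proofs start from the character formulas of Adler, DeBacker and Spice [AS, DS, Sp]. The most direct one is that of [Ka15]. Besides [AS], it uses the genericity criterion of [DR10], a cohomological theory of toral invariants with a long vanishing argument (§§3.2–3.3), and three descent lemmas involving disconnected centralisers (§5.3).

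**What is new.** Our proof uses none of these ingredients.

1. We compute the characters directly from the Frobenius formula. The answer is an *average* of Fourier transforms of orbital integrals. The average never has to be removed, so no asymptotic expansion or homogeneity theorem is needed.
2. One rescaled Kostant section gives both the generic member and the vanishing of toral invariants.
3. One function on the torus accounts for all signs, both in the characters and in the transfer factors.
4. The descent lemmas are replaced by a partition of a single Weyl orbit.

We retain four general theorems that [Ka15] also uses. They are stated in §3, and none of them mentions representations of $p$-adic groups.

**Credit.** Reduction to Waldspurger's theorem is the strategy of [DR09, KV, Ka15]. Lemma 2 is standard (compare [Ad]), and its use for characters follows Howe and Murnaghan. The point of the building in Lemma 1 appears in [RY]. The link between genericity and Kostant sections is from [DR10]. The link between toral invariants and filtrations, and the idea of writing character signs as pieces of transfer factors, are in [Ka19, §4]. The evaluations of $\Delta_I$ and $\Delta_{II}$ follow [Ka13, Ka15], and the idea of Lemma 5 is from [Ha].

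## 2. Setting and statement

### Conventions

Let $F/\mathbb Q_p$ be finite with ramification index $e$, Galois group $\Gamma$, inertia group $I$ and wild inertia group $I^{0+}$. Normalise $\operatorname{val}(F^\times)=\mathbb Z$. Fix a character $\psi$ of $F$ that is trivial on $\mathfrak p_F$ but not on $O_F$.

Let $G$ be a quasi-split, tamely ramified, connected reductive $F$-group with a faithful $F$-representation of dimension $n$. As in [Ka15], assume
$$p\ge(2+e)n.$$
Below, $G'$ is an inner twist of $G$, with Kottwitz sign $e(G')$, and $H$ is an endoscopic group. Every maximal torus of $G'$ or $H$ is isomorphic to one of $G$ [Ko82, Cor. 2.2]. The Coxeter numbers of these groups are at most $n<p/2$. So $p$ does not divide the orders of their Weyl groups, and all their maximal tori are tame.

*Decomposition of elements.* Fix a uniformiser $\varpi_F$. Let $C$ be the group of $z\in\bar F^\times$ such that $z^d\in\varpi_F^{\mathbb Z}$ for some $d$ prime to $p$. The multiplicative group of the maximal tame extension of $F$ is the direct product of $C$ and the principal units. So for each maximal torus $T$ we have, functorially,
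$$T(F)=C_T\times T_+,$$
where all algebraic characters take values in $C$ on $C_T$, and in the principal units on $T_+$.

Let $\mathfrak t_+$ be the set of topologically nilpotent elements of $\mathfrak t(F)$. The weights of the faithful representation generate $X^*(T)$ and are defined over fields of degree at most $n$. Since $1/n>e/(p-1)$, the map $\exp:\mathfrak t_+\to T_+$ is bijective. Thus a strongly regular $\gamma$ with centraliser $T$ is uniquely
$$\gamma=\gamma_0\exp X,\qquad \gamma_0\in C_T,\quad X\in\mathfrak t_+ .$$

*The form.* Fix an invariant symmetric $F$-form $\langle\,,\rangle$ on $\mathfrak g$ for which Chevalley lattices are self-dual. On the derived algebra take the Killing form. On the centre, $\Gamma$ acts on the cocharacters through a group of order prime to $p$, since the rank is less than $p-1$. So we may take any nondegenerate invariant $\mathbb Z_p$-form on the cocharacters and rescale the pieces of an invariant Jordan splitting.

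Transfer the form to $G'$ and $H$. For a root $\alpha$ with coroot $H_\alpha$, the number $\ell_\alpha=\langle H_\alpha,H_\alpha\rangle/2$ lies in $\mathbb Z_p^\times$.

Lie algebras carry self-dual measures, and groups carry the corresponding Haar measures. Write $\omega(\mathfrak m)$ for the Weil index of $\psi(\langle X,X\rangle/2)$ on $\mathfrak m(F)$. Put $D(\gamma)=\prod_\alpha|\alpha(\gamma)-1|^{1/2}$ and $D(X)=\prod_\alpha|d\alpha(X)|^{1/2}$, with a subscript to indicate the group.

### The packets

We recall the construction of [Ka15]. A parameter $\varphi:W_F\to{}^LG$ is *epipelagic* if:

- the centraliser of $\varphi(I^{0+})$ in $\hat G$ is a maximal torus $\hat T$;
- $\varphi(I)$ acts on $\hat T$ through the group generated by a regular elliptic element, of order $m$ say;
- $\varphi(w)=(1,w)$ for $w\in I^{1/m+}$.

Let $S$ be the torus dual to $\hat T$ with the Galois action given by $\varphi$. It has a root system $R$, a Weyl group $W$, and a geometric conjugacy class of *admissible* embeddings into each $G'$. Embeddings are defined over $F$ unless stated otherwise. Let $E$ be the splitting field of $S$. It has ramification index $m$; let $\varpi$ be a uniformiser.

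Let $F_\alpha\supset F_{\pm\alpha}$ be the fields of definition of $\alpha$ and $\{\pm\alpha\}$. The root is *symmetric* if they differ, and is then called ramified or unramified according to $F_\alpha/F_{\pm\alpha}$. For symmetric $\alpha$, let $\tau$ be the involution of this extension and $\kappa_\alpha$ its quadratic character. Let
$$\lambda_\alpha=\lambda_{F_\alpha/F_{\pm\alpha}}(\psi\circ\operatorname{tr}_{F_{\pm\alpha}/F})$$
be Langlands' constant. Then $\lambda_\alpha^2=\kappa_\alpha(-1)$, and $\lambda_\alpha=-1$ for unramified $\alpha$. Let $\Sigma$ be a set of representatives for the $\Gamma$-orbits of symmetric roots.

Tame $\chi$-data give an embedding ${}^LS\to{}^LG$ [LS87]. Factoring $\varphi$ through it gives a character $\theta$ of $S(F)$, whose restriction to $S_+$ does not depend on the $\chi$-data.

By class field theory and the conditions on $\varphi$, the character $\theta\circ N_{E/F}\circ\mu$ is trivial on $1+\mathfrak p_E^2$ for every cocharacter $\mu$. It is nontrivial on $1+\mathfrak p_E$ when $\mu$ is a coroot. Tame norm maps are surjective at each positive depth, so
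$$\theta(\exp X)=\psi\langle Y,X\rangle\qquad(X\in\mathfrak s_+)$$
for some $Y\in\mathfrak s(F)$ with $\varpi Y\in X_*(S)\otimes O_E$, and
$$a_\alpha:=\langle Y,H_\alpha\rangle=\ell_\alpha\,d\alpha(Y)\quad\text{has valuation }-1/m\text{ for every }\alpha\in R.\tag{1}$$
In particular $a_\alpha^{-1}$ is a uniformiser of $F_\alpha$, and $E/F_\alpha$ is unramified.

From now on $\theta$ is defined using Kaletha's $\chi$-data. These are trivial for asymmetric $\alpha$ and unramified quadratic for unramified $\alpha$. For ramified $\alpha$, the character $\chi_\alpha$ is the tame extension of $\kappa_\alpha$ with
$$\chi_\alpha(2a_\alpha)=\lambda_\alpha .$$
This is the definition in [Ka15, §4.2], evaluated at the uniformiser $(2a_\alpha)^{-1}$.

Let $j:S\to G'$ be admissible. The *toral invariant* of a symmetric root is
$$f_j(\alpha)=\kappa_\alpha\big([X_\alpha,\tau X_\alpha]/H_\alpha\big),\qquad 0\ne X_\alpha\in\mathfrak g'_\alpha(F_\alpha).$$
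Let $\operatorname{sgn}_\alpha$ be the nontrivial quadratic character of the norm-one group of $F_\alpha/F_{\pm\alpha}$, and put
$$\epsilon_j=\prod_{\alpha\in\Sigma,\ f_j(\alpha)=-1}\operatorname{sgn}_\alpha\circ\,\alpha,\qquad \theta_j=\theta\epsilon_j .$$
This $\epsilon_j$ is the character of [Ka15, §3.6], written out by Hilbert's Theorem 90.

Let $x_j$ be the unique $I$-fixed point in the reduced apartment of $jS$ over $E$. Put $P_j=G'(F)_{x_j,1/m}$ and $K_j=jS(F)P_j$. Let $\hat\theta_j$ be the character of $K_j$ given by $\theta_j$ on $jS(F)$, and by $\psi\langle jY,\cdot\rangle$ on $P_j$ through the Moy–Prasad isomorphism. The packet consists of the representations
$$\pi_j=\operatorname{c-Ind}_{K_j}^{G'(F)}\hat\theta_j,$$
with $j$ taken up to $G'(F)$-conjugacy. Put $S\Theta_{G'}=e(G')\sum_j\Theta_{\pi_j}$.

### The theorem

Fix a Whittaker datum for $G$, and let $\pi_{j_0}$ be the generic member provided by (a) below. Suppose $G'=G^b$ is an extended pure inner twist [Ka14]. Then $\pi_j$ is labelled by the character
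$$\rho_j=\operatorname{inv}(j_0,j)\in\mathbf B(S)=X^*(\hat S^\Gamma)$$
of $\operatorname{Cent}(\varphi,\hat G)=\hat S^\Gamma$.

Let $(H,s,{}^L\eta)$ be a tame extended endoscopic triple with $\varphi={}^L\eta\circ\varphi_H$. Then $\varphi_H$ is epipelagic, with the same $S$ and $Y$. It has a root system $R_H\subset R$, carrying the same $\chi_\alpha$, and a character $\theta_H$.

Let $\Delta$ be the Whittaker-normalised transfer factor of [Ka14], which extends $\Delta'_\lambda$ of [KS], with the term $\Delta_{IV}=D_{G'}/D_H$ omitted.

**Theorem (Kaletha).**

(a) *The $\pi_j$ are irreducible, supercuspidal and pairwise inequivalent. For $G'=G$, exactly one is generic for the given Whittaker datum.*

(b) *If $\gamma\in G(F)$ and $\gamma'\in G'(F)$ are related strongly regular elements, then $S\Theta_G(\gamma)=S\Theta_{G'}(\gamma')$.*

(c) *For $G'=G^b$ and every strongly regular $\gamma\in G'(F)$,*
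$$e(G')D_{G'}(\gamma)\sum_j\rho_j(s)\Theta_{\pi_j}(\gamma)=\sum_{\gamma_H/\mathrm{st}}\Delta(\gamma_H,\gamma)\,D_H(\gamma_H)\,S\Theta_H(\gamma_H).$$

If $G$ is a torus this follows from the definitions, so assume $R\neq\emptyset$. By (1), some eigenvalue of $Y$ in the faithful representation has valuation $-1/m$. Hence $m\le n$ and
$$em<p-1.\tag{2}$$
We make no further use of $n$, so the proofs of (a) and (b) apply to $H$ as well.

## 3. The general theorems used

Let $M$ be connected reductive, and put $\hat f(Z)=\int f(X)\psi\langle Z,X\rangle\,dX$ on $\mathfrak m(F)$. By Harish-Chandra (see [W97, §1.1]), there is a locally constant function $\hat\imath^M$ of two regular semisimple variables such that
$$D_M(Z)\int_{M(F)/M_Z(F)}\hat f(\operatorname{Ad}(h)Z)\,dh=\int f(X)\,\hat\imath^M(Z,X)\,D_M(X)^{-1}dX .$$
Here $M_Z$ is the centraliser of $Z$.

**(W) Fourier transform and transfer** ([W97, §1.2], with [W06, Ng]). Let $M_H$ be endoscopic for $M$, and let $\Delta^\flat$ be a Lie algebra transfer factor without $\Delta_{IV}$. For $M$-regular semisimple $Z_H$ and regular semisimple $X$,
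$$\omega(\mathfrak m)\sum_Z\Delta^\flat(Z_H,Z)\,\hat\imath^M(Z,X)=\omega(\mathfrak m_H)\sum_{X_H/\mathrm{st}}\Delta^\flat(X_H,X)\sum_{Z_H'}\hat\imath^{M_H}(Z'_H,X_H).$$
Here $Z$ runs over rational classes, and $Z_H'$ runs over the rational classes in the stable class of $Z_H$. The last sum depends only on the stable class of $X_H$. If $M_H$ is the quasi-split inner form of $M$, one may take $\Delta^\flat=1$ on related pairs.

**(D) Descent** ([LS90, Thm. 1.6.A], [W97, §2.3]). Let $k:S\to G'$ and $k_H:S\to H$ be admissible, and let $t\in S(F)$. Let $M$ and $M_H$ be the connected centralisers of $k(t)$ and $k_H(t)$, and suppose $M_H$ is quasi-split. Then $k\circ k_H^{-1}$ makes $M_H$ endoscopic for $M$. One can normalise $\Delta^\flat$ so that, for each related pair and all small $z\in F^\times$,
$$\Delta^\flat(X_H,X)=\Delta\big(k_H(t)\exp z^2X_H,\ k(t)\exp z^2X\big).$$

Fix an $F$-pinning $(T_0,B_0,\{X_\alpha\})$ of $G$ which, together with $\psi$, gives the Whittaker datum. Normalise $[X_\alpha,X_{-\alpha}]=H_\alpha$. Write $\varepsilon(T,T')=\varepsilon_L(X^*(T)_{\mathbb C}-X^*(T')_{\mathbb C},\psi)$ for the epsilon factor in Langlands' normalisation.

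**(K1) Transfer factors on the Kostant section** [Ko99, Thm. 5.1]. Take any $F$-pinning and any regular semisimple $Z\in\sum_{\alpha\text{ simple}}X_{-\alpha}+\mathfrak b_0(F)$. The factor $\Delta_I$ for this pinning, the centraliser of $Z$ and the $a$-data $d\alpha(Z)$ equals $1$.

**(K2) Weil indices** [Ko16, Thm. 1.1]. Let $T\subset G'$ be a maximal torus. On the sum of its root spaces, the quadratic form $\sum_{\{\pm\alpha\}}[Z_\alpha,Z_{-\alpha}]/H_\alpha$ has Weil index $e(G')\varepsilon(T,T_0)$.

We also use the integral form of Kostant's section [AFV, §2.3]. Let $U$ be the unipotent radical of $B_0$, and put
$$N=\sum_{\alpha\text{ simple}}\ell_\alpha^{-1}X_{-\alpha}.$$
The Whittaker character is $\exp X\mapsto\psi\langle N,X\rangle$. Let $\rho^\vee$ be half the sum of the positive coroots. Complete $N$ and $2\rho^\vee$ to an $\mathfrak{sl}_2$-triple, and let $\mathfrak v\subset\mathfrak b_0$ be the centraliser of the third member. Then
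$$U\times(N+\mathfrak v)\to N+\mathfrak b_0,\qquad N+\mathfrak v\to\mathfrak g/\!/G$$
are isomorphisms over $F$. Since $p$ exceeds twice the Coxeter numbers, they are also isomorphisms over $O_E$, for the Chevalley model of the pinning.

## 4. The inducing data, and proof of (a)

Put
$$L_j=\mathfrak g'(E)_{x_j,0},\qquad\Lambda_j=\mathfrak g'(F)\cap L_j,\qquad\Lambda_j^+=\mathfrak g'(F)\cap\varpi L_j.$$
Put $\mathfrak s_0=\mathfrak s(F)\cap(X_*(S)\otimes O_E)$ and $\mathcal Y=Y+\mathfrak s_0$. By (1), every $Y'\in\mathcal Y$ is regular, and $d\alpha(Y')/d\alpha(Y)$ is a principal unit. Let $c(Y')\in N+\mathfrak v(F)$ be the element with the same invariants as $Y'$. Let $j_0:S\to G$ be the admissible embedding with $j_0Y=c(Y)$. We shall see that it gives the generic member.

**Lemma 1.**

(i) *$c(\mathcal Y)\subset j_0Y+\Lambda_{j_0}$.*

(ii) *For every admissible $j:S\to G'$, the point $x_j$ is hyperspecial over $E$.*

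(iii) *$f_j(\alpha)=1$ for every unramified symmetric root $\alpha$.*

*Proof.* Conjugate the Chevalley model by $\rho^\vee(\varpi)^{-1}$. The new model belongs to a point $x$ that is $\Gamma$-fixed and hyperspecial over $E$. Let $L$ be its Lie algebra. Its Kostant section is $\varpi N+(\mathfrak v(E)\cap L)$.

The invariants of $\varpi Y'$ are integral, and modulo $\varpi$ they do not depend on $Y'\in\mathcal Y$. Hence $\varpi c(Y')\in L$ and $c(Y')-c(Y)\in L$.

By (1), $\varpi c(Y)$ has regular semisimple reduction. Its centraliser in the model is therefore a maximal $O_E$-torus, with split generic fibre $j_0S$. So $x$ lies in the apartment of $j_0S$, and $x=x_{j_0}$. This proves (i), and (ii) for $j_0$.

Any $(G',j)$ is a twist of $(G,j_0)$ by a cocycle in $S/Z(G)$. By Steinberg's theorem this cocycle splits over an unramified extension. This gives (ii) in general.

Since $E/F_\alpha$ is unramified, $L_j\cap\mathfrak g'_\alpha(E)$ has a generator $X_\alpha$ defined over $F_\alpha$. Then $\tau X_\alpha$ generates $L_j\cap\mathfrak g'_{-\alpha}(E)$. By (ii), $[X_\alpha,\tau X_\alpha]/H_\alpha$ is a unit. Units are norms in an unramified extension, which proves (iii). ∎

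By (ii), $P_j$ is the group of $F$-points of the first congruence subgroup of a smooth $O_E$-model. By (2), $\exp:\Lambda_j^+\to P_j$ is an equivariant, measure-preserving bijection [Bou, §7]. We have $\hat\theta_j(\exp X)=\psi\langle jY,X\rangle$. Since $L_j$ is self-dual and $E/F$ is tame, $\Lambda_j$ is the annihilator of $\Lambda_j^+$ under $\psi\langle\,,\rangle$. Also $K_j=j(C_S)\ltimes P_j$, and $C_S$ is discrete without $p$-torsion.

When $j$ is fixed, we identify $S$ with $jS$. For $t\in C_S$, ellipticity shows that each $\alpha(t)$ is a unit, hence a root of unity of order prime to $p$. Let $M_t$ be the connected centraliser of $t$. For $M=M_t$ put
$$\mathfrak m_0=\mathfrak m\cap\Lambda_j,\qquad\mathfrak m_+=\mathfrak m\cap\Lambda_j^+,\qquad P^t=\exp\mathfrak m_+.$$
Then $P^t$ is the centraliser of $t$ in $P_j$.

**Lemma 2.**

(i) *Let $j,j':S\to G'$ be admissible and $g\in G'(F)$. If $\operatorname{Ad}(g)j\mathcal Y$ meets $j'\mathcal Y$, then $\operatorname{Ad}(g)\circ j=j'$.*

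(ii) *For $M=M_t$, conjugation gives a bijection $P^t/S_+\times\mathcal Y\to Y+\mathfrak m_0$ with constant Jacobian $D_M(Y)^2$. Moreover $\operatorname{vol}(P^t/S_+)=D_M(Y)^{-1}$.*

*Proof.* (i) We have $\operatorname{Ad}(g)\circ j=j'\circ w$, where $w\in W$ fixes $Y$ modulo $X_*(S)\otimes O_E$. The order of $w$ is prime to $p$. So the average of $Y$ over the powers of $w$ is congruent to $Y$, hence regular. It is fixed by $w$, so $w=1$.

(ii) Write $\mathfrak m=\mathfrak s\oplus\mathfrak n$, with $\mathfrak n$ the sum of the root spaces, and put $\mathfrak n_i=\mathfrak n(F)\cap\varpi^iL_j$. By (1), $\operatorname{ad}Y:\mathfrak n_{i+1}\to\mathfrak n_i$ is bijective. So for $i\ge0$, any element of $\mathcal Y+\mathfrak n_i$ is moved into $\mathcal Y+\mathfrak n_{i+1}$ by an element of $\exp\mathfrak n_{i+1}$. Passing to the limit gives surjectivity. Injectivity follows from (i).

The Jacobian is $|\det(\operatorname{ad}Y'|\mathfrak n)|=D_M(Y)^2$. Therefore
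$$\operatorname{vol}(\mathfrak n_0)=D_M(Y)^2\operatorname{vol}(P^t/S_+).$$
Finally, $\operatorname{vol}(P^t/S_+)=\operatorname{vol}(\mathfrak n_1)=\operatorname{vol}(\mathfrak n_0)^{-1}$ by self-duality. ∎

**Proof of (a).** We use Lemma 2 with $t=1$. Suppose $g$ intertwines $\hat\theta_j$ and $\hat\theta_{j'}$. By duality, $\operatorname{Ad}(g)(jY+\Lambda_j)$ meets $j'Y+\Lambda_{j'}$. By Lemma 2, some element of $P_{j'}gP_j$ conjugates $j$ to $j'$. When $j=j'$, this forces $g\in K_j$. The usual intertwining criterion for compact induction gives the first assertion.

By Mackey theory, $\pi_j$ is generic exactly when, after replacing $j$ by a $G(F)$-conjugate, $\hat\theta_j$ agrees with the Whittaker character on $U(F)\cap K_j$. Since $U(F)$ is a union of pro-$p$ groups, this intersection is $\exp(\mathfrak u\cap\Lambda_j^+)$. By duality the condition becomes
$$(jY+\Lambda_j)\cap(N+\mathfrak b_0(F))\ne\emptyset .$$

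This holds for $j_0$. Suppose it holds for $j$. By Lemma 2(ii) and Kostant's theorem, some $jY'$ with $Y'\in\mathcal Y$ is $G(F)$-conjugate to $c(Y')$. By Lemmas 1(i) and 2(ii), $c(Y')$ is conjugate into $j_0\mathcal Y$. By Lemma 2(i), $j$ is conjugate to $j_0$. ∎

## 5. The character formula

For a connected reductive subgroup $M\subset G'$ and an admissible $k$ with image in $M$, put
$$A^M(k,X)=\operatorname*{avg}_{Y'\in\mathcal Y}\ \hat\imath^M(kY',X).$$
All averages are taken with respect to invariant probability measures.

**Proposition 3.** *Let $\gamma=\gamma_0\exp X$ be strongly regular, and let $M$ be the connected centraliser of $\gamma_0$. Then*
$$D_{G'}(\gamma)\,\Theta_{\pi_j}(\gamma)=\sum_k\theta_k(k^{-1}\gamma_0)\,A^M(k,X),$$
*where $k$ runs over the $G'(F)$-conjugates of $j$ with image in $M$, modulo $M(F)$.*

*Proof.* Write $K=K_j$ and $P=P_j$. Let $f$ be a test function supported on the strongly regular set. Taking the trace in the basis of $\pi_j$ indexed by $G'(F)/K$ gives
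$$\operatorname{tr}\pi_j(f)=\sum_{g\in G'(F)/K}\ \sum_{t\in C_S}\ \int_{tP}f(gyg^{-1})\,\hat\theta_j(y)\,dy.\tag{3}$$

*Step 1: descent to $M_t$.* The element $t$ acts on the pro-$p$ group $P$ with finite order prime to $p$. Hence $(h,u)\mapsto htuh^{-1}$ maps $P\times P^t$ onto $tP$ and preserves the invariant probability measures. Indeed, in a finite quotient of $P\rtimes\langle\operatorname{Ad}t\rangle$, each element of the coset of $t$ is uniquely a commuting product of a $p'$-element and a $p$-element. The first factor is $P$-conjugate to $t$ by Schur–Zassenhaus.

Let $\Omega_t\subset\mathfrak m_t(F)$ be the open set of those $Z$ for which $t\exp Z$ is the decomposition of a strongly regular element. Define
$$f_{g,t}(Z)=f(g\,t\exp(Z)\,g^{-1})\qquad(Z\in\Omega_t),$$
and extend by zero. This is a test function on $\mathfrak m_t(F)$, because $\gamma\mapsto\gamma_0$ is continuous on the strongly regular set. Put
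$$\Phi_t(g)=\int_{\mathfrak m_{t,+}}f_{g,t}(Z)\,\psi\langle Y,Z\rangle\,dZ=\operatorname*{avg}_{Z\in Y+\mathfrak m_{t,0}}\hat f_{g,t}(Z).$$
Then (3) becomes
$$\operatorname{tr}\pi_j(f)=\sum_t\frac{\theta_j(t)}{\operatorname{vol}(P^t/S_+)}\int_{G'(F)/S(F)}\Phi_t(g)\,dg .$$

To justify the rearrangement, note that $\Phi_t(g)\neq0$ forces $gtg^{-1}$ to be the $0$-part of an element of $\operatorname{supp}f$. These parts form a compact set meeting finitely many conjugacy classes. So only finitely many $t$ occur, and $g$ stays in a compact subset of $G'(F)/M_t(F)$. On each coset $gM_t(F)$, the function $\Phi_t$ has compact support modulo $S(F)$, since $Y+\mathfrak m_{t,0}$ is a compact set of regular elliptic elements. As $\Phi_t$ is left invariant under an open subgroup, it has compact support on $G'(F)/S(F)$.

*Step 2: integration over $M_t$.* Integrate first over $M_t(F)/S(F)$. By Lemma 2(ii), the volume factor is $D_{M_t}(Y)$, and the average over $Y+\mathfrak m_{t,0}$ may be replaced by the average over $\mathcal Y$. The definition of $\hat\imath$ gives
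$$\operatorname{tr}\pi_j(f)=\sum_t\theta_j(t)\int_{G'(F)/M_t(F)}\int_{\Omega_t}f(g\,t\exp(Z)\,g^{-1})\,\frac{A^{M_t}(j,Z)}{D_{M_t}(Z)}\,dZ\,dg .$$

*Step 3: change of variables.* For a root $\alpha$ of the centraliser of $t\exp Z$, the number $|\alpha(t\exp Z)-1|$ equals $|d\alpha(Z)|$ if $\alpha(t)=1$, and equals $1$ otherwise. So $D_{M_t}(Z)=D_{G'}(t\exp Z)$, and the map
$$G'(F)\times^{M_t(F)}\Omega_t\to G'(F),\qquad(g,Z)\mapsto g\,t\exp(Z)\,g^{-1}$$
is a local isomorphism with Jacobian $1$.

As $t$ varies, the points above $\gamma$ are the pairs $(t,gM_t(F))$ with $gtg^{-1}=\gamma_0$. Through $k=\operatorname{Ad}(g)\circ j$, these are exactly the classes in the statement. So the formula holds almost everywhere. Both sides are locally constant, so it holds everywhere. ∎

## 6. The signs

For $t\in C_S$ and $\alpha\in\Sigma$, put
$$c_\alpha(t)=\begin{cases}\kappa_\alpha(\ell_\alpha)&\text{if }\alpha(t)=1,\\ \lambda_\alpha&\text{if }\alpha(t)\ne1,\end{cases}\qquad v_G(t)=\theta(t)\,\frac{\varepsilon(T_0,S)}{\omega(\mathfrak s)}\prod_{\alpha\in\Sigma}c_\alpha(t).$$
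The function $v_G$ involves neither an inner form nor an embedding. Define $v_H$ in the same way from $\theta_H$, $R_H$ and a minimal Levi subgroup $T_0^H$ of $H$.

**Lemma 4.** *Let $t\in C_S$, let $k:S\to G'$ be admissible, and let $M$ be the connected centraliser of $k(t)$.*

(i) *$e(G')\,\theta_k(t)=v_G(t)\,\omega(\mathfrak m)$.*

(ii) *Let $G'=G^b$, let $k_H:S\to H$ be admissible, and let $Y'\in\mathcal Y$. For $\delta=t\exp(z^2Y')$ with $z\in F^\times$ small,*
$$\Delta(k_H\delta,k\delta)=\rho_k(s)\,v_G(t)/v_H(t).$$

*Proof.* (i) For an asymmetric orbit, the root spaces of the orbit and its negative form a split quadratic space. For $\alpha\in\Sigma$, a root vector $X_\alpha$ identifies the $F$-points of the sum of the root spaces in its orbit with $F_\alpha$. There the form of (K2) is
$$x\mapsto\operatorname{tr}_{F_{\pm\alpha}/F}\big(x\,\tau(x)\,[X_\alpha,\tau X_\alpha]/H_\alpha\big).$$
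Its Weil index is $f_k(\alpha)\lambda_\alpha$ [JL, Lemma 1.2]. The form $\langle X,X\rangle/2$ is $\ell_\alpha$ times this one. Hence, using (K2) for the first equality,
$$\prod_{\alpha\in\Sigma}f_k(\alpha)\lambda_\alpha=e(G')\,\varepsilon(S,T_0),\qquad\omega(\mathfrak m)=\omega(\mathfrak s)\prod_{\alpha\in\Sigma,\ \alpha(t)=1}\kappa_\alpha(\ell_\alpha)f_k(\alpha)\lambda_\alpha .$$

For ramified $\alpha$, the element $\alpha(t)$ is a norm-one root of unity of order prime to $p$. So it is $\pm1$, and $\operatorname{sgn}_\alpha(-1)=-1$. Together with Lemma 1(iii), this gives
$$\epsilon_k(t)=\prod_{\alpha\in\Sigma,\ \alpha(t)\ne1}f_k(\alpha).$$
Combining the three formulas,
$$\epsilon_k(t)\,\omega(\mathfrak m)\prod_{\alpha\in\Sigma}c_\alpha(t)=e(G')\,\omega(\mathfrak s)\,\varepsilon(S,T_0).$$
Since $\epsilon_k(t)=\pm1$, this is (i).

(ii) Use the $a$-data (1) and the $\chi$-data of §2. By the definition of the transfer factor,
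$$\Delta(k_H\delta,k\delta)=\rho_k(s)\,\varepsilon(T_0,T_0^H)\,\Delta_I\cdot\prod_{\alpha\in\Sigma\smallsetminus R_H}\chi_\alpha\Big(\frac{\alpha(\delta)-1}{a_\alpha}\Big)\cdot\frac{\theta(\delta)}{\theta_H(\delta)} .$$
Here $\Delta_I$ is computed for $j_0S$. The last quotient is $\Delta_{III_2}$, the character measuring the difference between ${}^LS\to{}^LH\to{}^LG$ and ${}^LS\to{}^LG$. It equals $\theta(t)/\theta_H(t)$.

We claim that $\Delta_I=1$. By (K1), this holds for the pinning $\{\ell_\alpha X_\alpha\}$ and the $a$-data $d\alpha(Y)$. The pinning and the $a$-data enter $\Delta_I$ only through the products
$$\prod_{\alpha>0,\ w^{-1}\alpha<0}\alpha^\vee(a_\alpha)\cdot n(w),$$
where $n(w)$ is the Tits lift [LS87, §2.3]. Replacing $X_\alpha$ by $\ell_\alpha X_\alpha$ multiplies the lift of the simple reflection in $\alpha$ by $\alpha^\vee(\ell_\alpha)$. Since $\ell$ is $W$-invariant, it multiplies $n(w)$ by $\prod_{\alpha>0,\,w^{-1}\alpha<0}\alpha^\vee(\ell_\alpha)$. This has the same effect as replacing $d\alpha(Y)$ by $\ell_\alpha d\alpha(Y)=a_\alpha$, which proves the claim.

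It remains to check that the factor indexed by $\alpha$ equals $c_\alpha(t)$. As $\chi_\alpha$ is tame, we may compute its argument modulo principal units.

- If $\alpha(t)=1$, the argument is $z^2/\ell_\alpha$. The value is $\kappa_\alpha(\ell_\alpha)$.
- If $\alpha(t)\ne1$ and $\alpha$ is unramified, the argument is a uniformiser. The value is $-1=\lambda_\alpha$.
- If $\alpha(t)\ne1$ and $\alpha$ is ramified, the argument is $-4/(2a_\alpha)$. The value is $\kappa_\alpha(-1)\lambda_\alpha^{-1}=\lambda_\alpha$. ∎

**Lemma 5.** *In (D), suppose that $\gamma=k(t)\exp X$ is the decomposition of a strongly regular element. Then, for $X_H$ related to $X$,*
$$\Delta^\flat(X_H,X)=\Delta(k_H(t)\exp X_H,\gamma).$$

*Proof.* We show that the right side of (D) does not depend on $z\in O_F\smallsetminus\{0\}$. The tori stay fixed, so only $\Delta_{II}$ and $\Delta_{III_2}$ can vary. For the centraliser $T$ of $\gamma$, choose tame $\chi$-data that are trivial on asymmetric roots. Then $\Delta_{III_2}$ is a character with tame parameter, so it is trivial on $T_+$.

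Modulo principal units, $\alpha(\gamma_0\exp z^2X)-1$ equals $\alpha(\gamma_0)-1$ if $\alpha(\gamma_0)\ne1$, and equals $z^2d\alpha(X)$ otherwise. Since $\chi_\alpha(z^2)=1$, the factor $\Delta_{II}$ is constant too. ∎

## 7. Blocks, and proofs of (b) and (c)

Fix a strongly regular $\gamma=\gamma_0\exp X\in G'(F)$ with centraliser $T$. Let $M$ be the connected centraliser of $\gamma_0$.

The elements of $S(\bar F)$ related to $\gamma$ form a free, $\Gamma$-stable $W$-orbit $\mathcal O(\gamma)$. For $\delta\in\mathcal O(\gamma)$, let $i_\delta:S\to T$ be the unique admissible $\bar F$-isomorphism sending $\delta$ to $\gamma$. Put $\delta_0=i_\delta^{-1}(\gamma_0)$. This depends only on $\delta$, since $\mu(\delta_0)$ is the $C$-component of $\mu(\delta)$ for each $\mu\in X^*(S)$.

For $t\in S(\bar F)$, let $W_t$ be the group generated by the reflections in the roots $\alpha\in R$ with $\alpha(t)=1$. It fixes $t$. Call $W_{\delta_0}\delta$ the *$G$-block* of $\delta$. The blocks partition $\mathcal O(\gamma)$ and are permuted by $\Gamma$. On a block $\beta$, the element $\delta_0$ has a constant value $t_\beta$. If $\beta$ is $\Gamma$-stable, then $t_\beta\in C_S$.

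The map $i_\delta$ identifies $W_{\delta_0}$ with the Weyl group of $M$. So $\delta\mapsto i_\delta$ induces a $\Gamma$-equivariant bijection between blocks and $M(\bar F)$-classes of admissible $\bar F$-embeddings with image in $M$.

Such a class contains an $F$-embedding exactly when it is $\Gamma$-stable. Indeed, a $\Gamma$-stable class gives an $F$-embedding into the quasi-split inner form of $M$ [Ko82, Cor. 2.2], and elliptic tori transfer to all inner forms [Ko86, §10]. For a $\Gamma$-stable block $\beta$, write $[\beta]$ for the set of $M(F)$-classes of $F$-embeddings belonging to it.

Let $r$ be any function on the $G'(F)$-classes of admissible embeddings. Proposition 3 and Lemma 4(i) give
$$e(G')D_{G'}(\gamma)\sum_jr(j)\Theta_{\pi_j}(\gamma)=\sum_\beta v_G(t_\beta)\,\omega(\mathfrak m)\sum_{k\in[\beta]}r(k)A^M(k,X),\tag{4}$$
where $\beta$ runs over the $\Gamma$-stable $G$-blocks in $\mathcal O(\gamma)$.

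**Proof of (b).** Put
$$\Psi_G(\beta)=\omega(\mathfrak m)\sum_{k\in[\beta]}A^M(k,X).$$
We claim that this depends only on $\beta$, and not on $(G',\gamma)$.

Two pairs with the same orbit are related by an inner twist carrying one element to the other. This twist is $F$-rational on $T$. So it matches the elements $\gamma_0$ and $X$ and the maps $i_\delta$, and it restricts to an inner twist between the two groups $M$. Apply (W) to each of these groups and their common quasi-split inner form, and average over $\mathcal Y$. The two right sides coincide, which proves the claim.

Now (4) with $r=1$ reads
$$D_{G'}(\gamma)\,S\Theta_{G'}(\gamma)=\sum_\beta v_G(t_\beta)\Psi_G(\beta).\tag{5}$$
The right side and $D_{G'}(\gamma)$ depend only on $\mathcal O(\gamma)$. ∎

**Proof of (c).** Define $H$-blocks in $\mathcal O(\gamma)$ by using $R_H$ in place of $R$. Since $H$ is quasi-split, the stable classes $\gamma_H$ related to $\gamma$ correspond to the $\Gamma$-stable orbits of the Weyl group of $H$ in $\mathcal O(\gamma)$.

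Each $\Gamma$-stable $H$-block $\beta'$ lies in exactly one such orbit; call its stable class $\gamma_H(\beta')$. The block $\beta'$ also lies in exactly one $G$-block, which is then $\Gamma$-stable. By (5) for $H$, the right side of (c) is therefore
$$\sum_\beta v_H(t_\beta)\sum_{\beta'\subset\beta}\Delta(\gamma_H(\beta'),\gamma)\,\Psi_H(\beta'),\tag{6}$$
with both sums over $\Gamma$-stable blocks.

Fix $\beta$, put $t=t_\beta$, and choose an embedding in $[\beta]$. Choose an admissible $k_H:S\to H$ such that the connected centraliser $M_H$ of $k_H(t)$ is quasi-split [Ko82, Lemma 3.3 and Cor. 2.2]. We are now in the situation of (D).

The geometric class of $X$ in $\mathfrak m$ corresponds to the $W_t$-orbit $\{i_\delta^{-1}X:\delta\in\beta\}$ in $\mathfrak s(\bar F)$. This orbit is in bijection with $\beta$, compatibly with $W_t$ and $\Gamma$. As $M_H$ is quasi-split, the $\Gamma$-stable $H$-blocks $\beta'\subset\beta$ thus correspond to the stable classes $X_H\in\mathfrak m_H(F)$ related to $X$.

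Under this correspondence, $k_H(t)\exp X_H$ represents $\gamma_H(\beta')$. By the claim in the proof of (b), we may compute $\Psi_H(\beta')$ at this representative. The set $[\beta']$ then consists of the rational classes $k_H'$ in the $M_H$-stable class of $k_H$. Using Lemma 5 and then (W), the inner sum in (6) equals
$$\begin{aligned}&\omega(\mathfrak m_H)\sum_{X_H/\mathrm{st}}\Delta^\flat(X_H,X)\sum_{k_H'}A^{M_H}(k_H',X_H)\\&\qquad=\operatorname*{avg}_{Y'\in\mathcal Y}\ \omega(\mathfrak m)\sum_{k\in[\beta]}\Delta^\flat(k_HY',kY')\,\hat\imath^M(kY',X).\end{aligned}$$

By (D) and Lemma 4(ii),
$$\Delta^\flat(k_HY',kY')=\rho_k(s)\,v_G(t)/v_H(t)$$
for every $Y'\in\mathcal Y$. Hence (6) equals
$$\sum_\beta v_G(t_\beta)\,\omega(\mathfrak m)\sum_{k\in[\beta]}\rho_k(s)A^M(k,X).$$
By (4) with $r(j)=\rho_j(s)$, this is the left side of (c). ∎
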